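\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A direct proof of self-adjointness for indefinite Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a smooth closed hypersurface $\Sigma$ divide a bounded smooth domain in $\RR^n$, $n\ge2$, into two parts, and let $h_\mu$ equal $1$ on the inner part and $-\mu<0$ on the outer one. Cacciapuoti, Pankrashkin and Posilicano proved that $-\nabla\cdot h_\mu\nabla$, defined on the piecewise $H^2$ functions satisfying transmission and Dirichlet conditions, is essentially self-adjoint, and that it is self-adjoint with compact resolvent if $\mu\ne1$. We give a short proof which needs no boundary triplets, Dirichlet-to-Neumann maps or pseudodifferential calculus. Essential self-adjointness is obtained for all $\mu$ at once by smoothing with the resolvent of the Laplace--Beltrami operator of $\Sigma$, and closedness for $\mu\ne1$ by one reflection. We also derive their two theorems on the critical value $\mu=1$ by integration by parts and explicit test functions.
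\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and two bounded open sets $\Omega_-,\Omega\subset\RR^n$ with $C^\infty$ boundaries such that $\overline{\Omega_-}\subset\Omega$. Put $\Sigma:=\partial\Omega_-$ and $\Omega_+:=\Omega\setminus\overline{\Omega_-}$. Given a \emph{contrast} $\mu>0$, let
\[
h_\mu:=1\ \text{ in }\Omega_-,\qquad h_\mu:=-\mu\ \text{ in }\Omega_+ .
\]
This note concerns the expression $-\nabla\cdot h_\mu\nabla$ in $L^2(\Omega)$, which models a dielectric in contact with a negative-index material. Its quadratic form is unbounded in both directions, so the usual form methods do not supply a self-adjoint operator.

The associated transmission problem was studied by Costabel and Stephan \cite{CS} for $\mu\ne1$, and by Ola \cite{Ola} and Nguyen \cite{Ng} for $\mu=1$ under convexity assumptions. Self-adjointness for $\mu\ne1$ goes back to Bonnet-Ben Dhia, Dauge and Ramdani \cite{BDR}; Colin de Verdi\`ere \cite{CdV} deduces it, on manifolds, from the general theory of elliptic boundary value problems. For $\mu=1$ the transmission conditions are not elliptic. Behrndt and Krej\v{c}i\v{r}\'ik \cite{BK} treated this case on a rectangle, and Cacciapuoti, Pankrashkin and Posilicano \cite{CPP} settled it for all smooth interfaces. We refer to \cite{P19} for a review and to \cite{P26} for a recent example whose essential spectrum is $\RR$. Our aim is to prove the three theorems of \cite{CPP} by simpler means.

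We write $u_\pm:=u|_{\Omega_\pm}$ and always differentiate the two parts separately. In particular, $H^s$ stands for $H^s(\Omega_-)\oplus H^s(\Omega_+)$. Let $t$ be the signed distance to $\Sigma$, positive in $\Omega_+$, and let $\partial_t$ be the derivative along $\nabla t$. For $s\ge0$, denote by $\cD^s_\mu$ the set of $u\in H^s$ such that $\Delta u\in L^2(\Omega)$ and
\begin{equation}\label{tc}
u_-=u_+\ \text{ and }\ \partial_tu_-=-\mu\,\partial_tu_+\ \text{ on }\Sigma,
\qquad u_+=0\ \text{ on }\partial\Omega .
\end{equation}
The meaning of these traces is recalled in Section~\ref{sec2}. The operator under study is
\[
L_\mu u:=-h_\mu\Delta u,\qquad \dom L_\mu:=\cD^2_\mu .
\]

\begin{theorem}[Self-adjointness]\label{thm1}
For every $\mu>0$ the closure $\cL_\mu$ of $L_\mu$ is self-adjoint. It acts as $-h_\mu\Delta$ on $\dom\cL_\mu=\cD^0_\mu$. For $\mu\ne1$ one has $\cL_\mu=L_\mu$, and the resolvent of this operator is compact.
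\end{theorem}

The other two statements describe the critical operator $\cL_1$.

\begin{theorem}[Critical contrast, $n=2$]\label{thm2}
In the plane, $\dom\cL_1=\cD^0_1$ and $\sigma_\ess(\cL_1)=\{0\}$.
\end{theorem}

\begin{theorem}[Critical contrast, $n\ge3$]\label{thm3}
For $n\ge3$ one has $\cD^1_1\subseteq\dom\cL_1$, and the following holds.
\begin{itemize}
\item[(a)] Suppose that the principal curvatures of $\Sigma$ never vanish and have a common sign on each connected component. Then $\dom\cL_1=\cD^1_1$, and the resolvent of $\cL_1$ is compact.
\item[(b)] Suppose that $\Sigma$ contains a non-empty open piece of a hyperplane. Then $0\in\sigma_\ess(\cL_1)$, and there is no $s>0$ with $\dom\cL_1\subseteq H^s$.
\end{itemize}
\end{theorem}

These are Theorems 1--3 of \cite{CPP}. The equality $\dom\cL_1=\cD^0_1$ is stated there only for $n=2$, but it follows from essential self-adjointness and Green's formula in any dimension. The hypothesis of (b) is phrased there through an isometry with an open subset of $\RR^{n-1}$; the proof takes this to mean that the piece lies in a hyperplane, and so do we.

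In \cite{CPP} a boundary triplet converts $L_\mu$ into an operator on $\Sigma$ built from two Dirichlet-to-Neumann maps. One then needs to know that these maps are pseudodifferential, to know their symbols, and to apply a Friedrichs-type theorem for first order pseudodifferential operators. Theorem~\ref{thm2} also requires a resolvent formula and the meromorphic Fredholm theorem. We know of no other proof of Theorem~\ref{thm1} that covers $\mu=1$.

We work with the differential operator itself. Near $\Sigma$, the commutator of $\Delta$ with the Laplace--Beltrami operator $\Delta_\Sigma$ has two terms. One contains the factor $t$, and the other contains a single normal derivative. Both $tu$ and $\partial_tu$ are controlled, in suitable norms, by $\|u\|+\|\Delta u\|$ without any boundary condition. It follows that the resolvent of $\Delta_\Sigma$ turns a function with $u,\Delta u\in L^2$ into a piecewise $H^2$ function, with a uniform bound on the Laplacian. This operation preserves \eqref{tc}, whatever the value of $\mu$, and essential self-adjointness follows. The only background needed is regularity for the Dirichlet Laplacian and the trace theorem which gives a meaning to \eqref{tc}.

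The individual devices are classical. Identifying weak and strong extensions through a commutator estimate is the method of Friedrichs \cite{Fr}, which also underlies the argument on $\Sigma$ in \cite{CPP}. Smoothing only along the boundary was used by Lax and Phillips \cite{LP}, and regularizing with the resolvent of a comparison operator is familiar from Nelson's commutator theorem \cite[Section X.5]{RS}. Reflections across the interface are a standard tool for sign-changing problems \cite{BCC,CdV,Ng}. Even harmonic functions at a flat piece of the interface appear in \cite{BCC}, and exponentially localized quasimodes in \cite{CdV,P26}. Theorem~\ref{thm3}(a) will come from Rellich's identity \cite{Re}, whose use for transmission problems with positive coefficients is well known, see e.g.\ \cite{MS}.

Section~\ref{sec2} collects the standard facts. Section~\ref{sec3} contains the two estimates behind Theorem~\ref{thm1}, and the three theorems are proved in Section~\ref{sec4}.

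\section{Preliminaries}\label{sec2}

The norm and the scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, the latter being antilinear in the first argument. The letter $C$ denotes constants which do not depend on the functions being estimated or on the parameters $\eps,\eta,\theta,\omega,j$ below.

\subsection{Normal coordinates}

Let $N:=\nabla t|_\Sigma$. Choose $\delta>0$ such that $(t,y)\mapsto y+tN(y)$ maps $(-2\delta,2\delta)\times\Sigma$ diffeomorphically onto an open subset of $\Omega$, and identify the collar $U:=\{|t|<\delta\}$ with $(-\delta,\delta)\times\Sigma$. Fix a real function $\rho\in C^\infty(\overline\Omega)$ which equals $t$ in $U$ and vanishes only on $\Sigma$.

A differential operator in $y$ with coefficients smooth on $\overline U$ is called \emph{tangential}. In $U$ one has $\Delta=\partial_t^2+m\partial_t+\Delta_t$, where $m$ is a smooth function and $\Delta_t$ is the Laplace--Beltrami operator of the parallel hypersurface at distance $t$. Since $\Delta_0=\Delta_\Sigma$, Taylor's formula gives
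\begin{equation}\label{lap}
\Delta=\partial_t^2+m\,\partial_t+\Delta_\Sigma+tB_t
\end{equation}
with a tangential operator $B_t$ of order two.

Put $T:=1-\Delta_\Sigma$ and, for integer $k$,
\[
\|v\|_{(k)}^2:=\int_{-\delta}^{\delta}\big\|T^{k/2}v(t,\cdot)\big\|^2_{L^2(\Sigma)}\,dt .
\]
This is the norm of $L^2\big((-\delta,\delta);H^k(\Sigma)\big)$, so a tangential operator of order $l$ is bounded from $\|\cdot\|_{(k)}$ to $\|\cdot\|_{(k-l)}$. For functions supported in $U$, the norm $\|v\|_{(0)}$ is equivalent to $\|v\|$, and $\|v\|_{(2)}+\|\partial_tv\|_{(1)}+\|\partial_t^2v\|_{(0)}$ is equivalent to $\|v\|_{H^2}$.

\subsection{The maximal domain}

Let
\[
\cM:=\{u\in L^2(\Omega):\Delta u\in L^2(\Omega)\},\qquad \|u\|_\cM:=\|u\|+\|\Delta u\|,
\]
and $\cE:=C^\infty(\overline{\Omega_-})\oplus C^\infty(\overline{\Omega_+})$. We use two textbook facts, see \cite[Chapter 2]{LM} and, for the first one, Sections 6.4--6.5 of that chapter.
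\begin{itemize}
\item[(A)] The space $\cE$ is dense in $\cM$. The boundary values and the normal derivatives of $u_\pm$ extend from $\cE$ to bounded maps from $\cM$ to $H^{-1/2}(\partial\Omega_\pm)$ and $H^{-3/2}(\partial\Omega_\pm)$, respectively. Hence Green's second formula in $\Omega_\pm$ holds for $u\in\cM$ and $v\in H^2$.
\item[(B)] The Laplacian is self-adjoint on $H^2(\Omega_\pm)\cap H^1_0(\Omega_\pm)$, and its graph norm there is equivalent to the $H^2$ norm. Restriction to any open set relatively compact in $\Omega\setminus\Sigma$ is bounded from $\cM$ to $H^2$ of that set.
\end{itemize}

\begin{lemma}\label{adj}
The adjoint $L_\mu^*$ acts as $-h_\mu\Delta$ on the domain $\cD^0_\mu$. In particular, $L_\mu$ is symmetric.
\end{lemma}

\begin{proof}
Testing with $C_c^\infty(\Omega\setminus\Sigma)$ shows that $\dom L_\mu^*\subseteq\cM$ and $L_\mu^*u=-h_\mu\Delta u$. For $u\in\cM$ and $v\in\cD^2_\mu$, Green's formula gives
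\begin{multline*}
\langle-h_\mu\Delta u,v\rangle-\langle u,L_\mu v\rangle
=\langle u_--u_+,\partial_tv_-\rangle_\Sigma\\
-\langle\partial_tu_-+\mu\,\partial_tu_+,v_-\rangle_\Sigma
-\mu\langle u_+,\partial_\nu v_+\rangle_{\partial\Omega},
\end{multline*}
where $\nu$ is the outer normal of $\Omega$. The three traces of $v$ on the right can be arbitrary smooth functions. So the expression vanishes for all $v$ exactly when $u$ satisfies \eqref{tc}.
\end{proof}

By a \emph{cut-off} we mean a real function $\chi\in C_c^\infty(U)$ equal to $1$ near $\Sigma$.

\begin{lemma}\label{cut}
Multiplication by a cut-off $\chi$ is bounded in $\cM$. If $u\in\cD^0_\mu$, then $(1-\chi)u\in\cD^2_\mu$ and $\|(1-\chi)u\|_{H^2}\le C\|u\|_\cM$, with $C$ depending on $\chi$.
\end{lemma}

\begin{proof}
The first claim follows from (B), because $\nabla\chi$ has compact support in $\Omega\setminus\Sigma$. The function $(1-\chi)u$ vanishes near $\Sigma$ and has zero trace on $\partial\Omega$. By Green's formula, its two parts lie in the domains of the adjoints of the Dirichlet Laplacians, and (B) applies again.
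\end{proof}

We also need Caccioppoli's identity. Let $u\in H^2$ vanish on $\partial\Omega$, and let the real function $\psi\in C^\infty(\overline\Omega)$ vanish on $\Sigma$. Integration by parts in $\langle\psi^2u,\Delta u\rangle$ produces no boundary terms and gives
\begin{equation}\label{cac}
\|\nabla(\psi u)\|^2=\|u\nabla\psi\|^2-\re\langle\psi^2u,\Delta u\rangle .
\end{equation}
With $\psi=\rho$ we get
\begin{equation}\label{cac2}
\|\rho u\|_{H^1}+\|\rho\nabla u\|\le C\|u\|_\cM .
\end{equation}

\section{Smoothing and reflection at the interface}\label{sec3}

For $0<\eps\le1$ let $R_\eps:=(1+\eps T)^{-1}$. It acts on distributions on $\Sigma$ and, in the variable $y$, on functions on $U$. By the spectral theorem, $R_\eps\to1$ strongly in $L^2(U)$ as $\eps\to0$, and
\begin{equation}\label{res}
\|R_\eps f\|_{(k)}\le\|f\|_{(k)},\qquad \eps\|R_\eps f\|_{(k+2)}\le\|f\|_{(k)} .
\end{equation}

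\begin{lemma}\label{smooth}
Fix a cut-off $\chi$. For $u\in\cM$ let $S_\eps u$ be $R_\eps(\chi u)$ extended by zero to $\Omega$. Then $S_\eps u\in H^2$,
\begin{equation}\label{key}
\eps\|S_\eps u\|_{H^2}+\|\Delta S_\eps u\|\le C\|u\|_\cM ,
\end{equation}
and the four traces of $S_\eps u$ on $\Sigma$ are obtained by applying $R_\eps$ to those of $u$.
\end{lemma}

\begin{proof}
By (A) it suffices to consider $u\in\cE$. The claim about the traces is then clear, since $R_\eps$ commutes with $\partial_t$. Put $v:=\chi u$, so that $\|v\|_\cM\le C\|u\|_\cM$. We first show that
\begin{equation}\label{three}
\|tv\|_{(1)}+\|\partial_tv\|_{(-1)}+\|\partial_t^2v\|_{(-2)}\le C\|v\|_\cM .
\end{equation}
The first term is bounded by \eqref{cac2}. Solving \eqref{lap} for $\partial_t^2v$ gives
\begin{equation}\label{dtt}
\|\partial_t^2v\|_{(-2)}\le C\big(\|v\|_\cM+\|\partial_tv\|_{(-1)}\big).
\end{equation}
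On each of the intervals $(-\delta,0)$ and $(0,\delta)$ one has the elementary inequality
\[
\int|f'|^2\le\theta\int|f''|^2+\frac C\theta\int|f|^2,\qquad 0<\theta\le1 .
\]
Expand $v(t,\cdot)$ in the eigenfunctions of $T$. To the coefficient belonging to an eigenvalue $\lambda\ge1$ apply this inequality with $\theta/\lambda$ in place of $\theta$, and divide by $\lambda$. Summation yields
\[
\|\partial_tv\|_{(-1)}^2\le\theta\|\partial_t^2v\|_{(-2)}^2+\frac C\theta\|v\|_{(0)}^2 .
\]
For a small fixed $\theta$, this and \eqref{dtt} prove \eqref{three}.

By \eqref{res} and \eqref{three},
\[
\eps\|R_\eps v\|_{H^2}\le C\big(\|v\|_{(0)}+\|\partial_tv\|_{(-1)}+\|\partial_t^2v\|_{(-2)}\big)\le C\|v\|_\cM .
\]
Next, $[\Delta,R_\eps]=\eps R_\eps[T,\Delta]R_\eps$, and $T$ commutes with $\partial_t^2+\Delta_\Sigma$. Thus \eqref{lap} gives
\[
\Delta R_\eps v=R_\eps\Delta v+\eps R_\eps\Big([T,m]\,R_\eps\partial_tv+[T,B_t]\,R_\eps(tv)\Big).
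\]
The tangential operators $[T,m]$ and $[T,B_t]$ have orders at most one and three. By \eqref{res} and \eqref{three}, the expression in large parentheses has $\|\cdot\|_{(-2)}$ norm at most $C\|v\|_\cM$. Applying \eqref{res} once more, we get $\|\Delta R_\eps v\|\le C\|v\|_\cM$.
\end{proof}

\begin{lemma}\label{refl}
If $\mu\ne1$, then $\|u\|_{H^2}\le C\|u\|_\cM$ for all $u\in\cD^2_\mu$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is supported in $\{|t|\le\eta\}$ with $\eta<\delta$. Write $\check f(t,y):=f(-t,y)$ and define
\[
v:=u\ \text{ for }t<0,\qquad v:=\frac{2\mu\,u-(\mu+1)\,\check u}{\mu-1}\ \text{ for }t>0 .
\]
By \eqref{tc}, neither $v$ nor $\partial_tv$ jumps across $\Sigma$. So $v$ is a compactly supported element of $H^2(\RR^n)$, and Plancherel's theorem gives $\|v\|_{H^2}\le C(\|v\|+\|\Delta v\|)$. For $t>0$ we recover $u$ from $2\mu\,u=(\mu-1)v+(\mu+1)\check v$, hence $\|u\|_{H^2}\le C\|v\|_{H^2}$. By \eqref{lap},
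\[
\Delta\check u=(\Delta u)^\vee+(m+\check m)\,\partial_t\check u+t(B_t+B_{-t})\,\check u .
\]
Altogether,
\[
\|u\|_{H^2}\le C\big(\|\Delta u\|+\|u\|_{H^1}+\eta\|u\|_{H^2}\big).
\]
Fix $\eta$ with $C\eta\le\frac12$. The inequality $\|u\|_{H^1}\le\theta\|u\|_{H^2}+C\theta^{-1}\|u\|$ with small $\theta$ then gives the claim. For general $u\in\cD^2_\mu$, take a cut-off $\chi$ supported in $\{|t|\le\eta\}$, apply this case to $\chi u$, and use Lemma~\ref{cut}.
\end{proof}

\section{Proofs of main results}\label{sec4}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Let $u\in\dom L_\mu^*=\cD^0_\mu$ and put
\[
u_\eps:=S_\eps u+(1-\chi)u .
\]
By Lemmas \ref{cut} and \ref{smooth}, $u_\eps$ lies in $\cD^2_\mu$ and $L_\mu u_\eps$ is bounded in $L^2(\Omega)$. Moreover $u_\eps\to u$ in $L^2(\Omega)$ as $\eps\to0$. Along a subsequence, $(u_\eps,L_\mu u_\eps)$ therefore converges weakly to a pair with first entry $u$. The graph of $\cL_\mu$ is a closed subspace, hence weakly closed, so $u\in\dom\cL_\mu$. As $L_\mu$ is symmetric, this proves $\cL_\mu=L_\mu^*=\cL_\mu^*$.

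Let $\mu\ne1$. By Lemma~\ref{refl}, the graph norm of $L_\mu$ is equivalent to the $H^2$ norm on $\cD^2_\mu$, which is a closed subspace of $H^2$. So $L_\mu$ is closed. Its resolvent is compact because $H^2$ embeds compactly in $L^2(\Omega)$.
\end{proof}

{}From now on $\mu=1$ and $h:=h_1$. Recall Weyl's criterion: $\lambda\in\sigma_\ess(\cL_1)$ if and only if there is a \emph{singular sequence}, that is, a sequence $u_j\in\dom\cL_1$ with $\|u_j\|\to1$, $u_j\to0$ weakly and $\|(\cL_1-\lambda)u_j\|\to0$. It can be chosen in the core $\cD^2_1$.

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
The domain is given by Theorem~\ref{thm1}. To find the essential spectrum we use coordinates which are conformal up to a cubic error. Identify $\RR^2$ with $\CC$, parametrize each component of $\Sigma$ by arc length as $s\mapsto p(s)$ with $\rmi p'=N$, and put
\[
\Phi(s,\tau):=\sum_{k=0}^3\frac{(\rmi\tau)^k}{k!}\,p^{(k)}(s),
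\quad\text{so that}\quad
\partial_\tau\Phi=\rmi\,\partial_s\Phi-\frac{\tau^3}6\,p^{(4)}(s).
\]
Then $(s,\tau)$ are coordinates in a thin neighbourhood $V=\{|\tau|<\delta'\}\subset U$ of $\Sigma$. The ratio $\tau/t$ lies between two positive constants, and $\partial_\tau=\partial_t$ on $\Sigma$. The Euclidean metric is $|\partial_s\Phi|^2(ds^2+d\tau^2)$ plus $\tau^3$ times a smooth tensor. Consequently, with $\nabla_0:=(\partial_s,\partial_\tau)$,
\begin{equation}\label{conf}
\begin{gathered}
\overline{\nabla u}\cdot\nabla v\,dx=\overline{\nabla_0u}\cdot(I+\tau^3A)\nabla_0v\,ds\,d\tau,\\
\Delta=J^{-1}\,\nabla_0\cdot(I+\tau^3A)\nabla_0,
\end{gathered}
\end{equation}
where the matrix $A$ and the Jacobian $J>0$ are smooth on $\overline V$. Let $\chi$ be a cut-off supported in $V$.

\emph{Zero belongs to the essential spectrum.} Near one component of $\Sigma$, of length $\ell$, put $u_\omega:=\chi e^{\rmi\omega s-\omega|\tau|}$ with $\omega\in(2\pi/\ell)\mathbb N$, $\omega\ge1$, and extend by zero. Then $u_\omega\in\cD^2_1$. The exponential is annihilated by $\partial_s^2+\partial_\tau^2$ for $\tau\ne0$, so \eqref{conf} gives
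\[
|\Delta u_\omega|\le C\big(\omega^2|\tau|^3+\omega\tau^2\big)e^{-\omega|\tau|}.
\]
Hence $\|L_1u_\omega\|^2\le C\omega^{-3}$, while $\|u_\omega\|^2\ge(C\omega)^{-1}$. The functions $u_\omega/\|u_\omega\|$ concentrate on $\Sigma$ as $\omega\to\infty$, so they form a singular sequence for $0$.

\emph{No other point does.} Let $(u_j)\subset\cD^2_1$ be a singular sequence for $\lambda$. By \eqref{cac2}, $\rho u_j$ is bounded in $H^1$, so $\|\rho u_j\|\to0$ by compactness. Then \eqref{cac} with $\psi=\rho^2$ gives $\|\rho^2\nabla u_j\|\to0$. Thus $u_j\to0$ in $H^1$ outside every neighbourhood of $\Sigma$, and $(\chi u_j)$ is again a singular sequence for $\lambda$. We may therefore assume that each $u_j$ has compact support in $V$. We also have
\begin{equation}\label{cubic}
\int_V|\tau|^3|\nabla_0u_j|^2\,ds\,d\tau\le C\|\rho\nabla u_j\|\,\|\rho^2\nabla u_j\|\to0 .
\end{equation}

Put $\check u_j(s,\tau):=u_j(s,-\tau)$ and $w_j:=u_j-\check u_j$. Both $\check u_j$ and $hw_j$ belong to $H^1_0(\Omega)$, the second because $w_j=0$ on $\Sigma$. We use them as test functions in the identity $\langle L_1u_j,v\rangle=\int h\,\overline{\nabla u_j}\cdot\nabla v\,dx$, which holds for $v\in H^1_0(\Omega)$ by \eqref{tc}. By \eqref{conf} and \eqref{cubic},
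\begin{align}
\langle L_1u_j,hw_j\rangle&=\int_V\overline{\nabla_0u_j}\cdot\nabla_0w_j\,ds\,d\tau+o(1),\label{t1}\\
\langle L_1u_j,\check u_j\rangle&=\int_Vh\,\overline{\nabla_0u_j}\cdot\nabla_0\check u_j\,ds\,d\tau+o(1).\label{t2}
\end{align}
The odd part of $u_j$ in $\tau$ is $w_j/2$, so the integral in \eqref{t1} equals $\frac12\int_V|\nabla_0w_j|^2\,ds\,d\tau$. Hence $w_j$ is bounded in $H^1$. As it tends weakly to zero, $\|w_j\|\to0$. The left side of \eqref{t2} therefore tends to $\lambda$. But the substitution $\tau\mapsto-\tau$ changes the sign of $h$ and shows that the integral in \eqref{t2} is purely imaginary. Since $\lambda$ is real, $\lambda=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm3}]
The inclusion $\cD^1_1\subseteq\cD^0_1=\dom\cL_1$ is part of Theorem~\ref{thm1}.

(a) Let $k_1,\dots,k_{n-1}$ be the principal curvatures, that is, the eigenvalues of the Hessian of $t$ on the tangent spaces of $\Sigma$. Let $\sigma=\pm1$ be their common sign, a locally constant function. Put
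\[
K:=\sum_i|k_i|\in C^\infty(\Sigma),\qquad c:=\min_{\Sigma}\min_i|k_i|>0 .
\]
With a cut-off $\chi$, define a vector field and a symmetric matrix on $\Omega$ by
\[
X:=\chi\,\big(\sigma(y)+t\,(K(y)-c)\big)\nabla t,\qquad M:=(\dive X)I-DX-(DX)^\top .
\]
On $\Sigma$ the matrix $DX$ is symmetric with eigenvalues $|k_1|,\dots,|k_{n-1}|$ and $K-c$. So the eigenvalues of $M$ there are $2(K-|k_i|)-c$ and $c$. Since $n\ge3$, we have $K-|k_i|\ge c$. Thus $M\ge cI$ on $\Sigma$, and by continuity $M\ge(c/2-C\rho^2)I$ in $\Omega$.

Let $u\in\cD^2_1$ and $Z:=2\re\big[(X\cdot\overline{\nabla u})\nabla u\big]-|\nabla u|^2X$. Rellich's identity, checked by differentiation, reads
\[
\dive Z=2\re\big[(X\cdot\overline{\nabla u})\,\Delta u\big]-\overline{\nabla u}\cdot M\nabla u\quad\text{in }\Omega_\pm .
\]
On $\Sigma$ we have $X=\sigma N$, hence $Z\cdot N=\sigma\big(|\partial_tu|^2-|\nabla_\Sigma u|^2\big)$. By \eqref{tc} with $\mu=1$, this quantity is the same on both sides. The integrals of $\dive Z$ over $\Omega_-$ and $\Omega_+$ therefore cancel, and
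\[
\frac c2\|\nabla u\|^2\le C\|\nabla u\|\,\|\Delta u\|+C\|\rho\nabla u\|^2 .
\]
With \eqref{cac2} this gives $\|u\|_{H^1}\le C\|u\|_\cM$ on the core $\cD^2_1$. So $\dom\cL_1$ embeds continuously in $H^1$, which proves both claims.

(b) After a rigid motion, $\Sigma$ coincides with $\{x_n=0\}$ in a ball $B\subset\Omega$ centred at the origin. Take a radial $\varphi\in C_c^\infty(B)$ equal to $1$ near $0$. The function $G(x):=x_n|x|^{-n}$ is harmonic in $\RR^n\setminus\{0\}$ and is not square integrable near $0$. Put
\[
u_\eps(x):=\varphi(x)\,G(x_1,\dots,x_{n-1},|x_n|+\eps),\qquad 0<\eps\le1 .
\]
This function lies in $\cE$ and is even in $x_n$, so it belongs to $\cD^2_1$. Outside any neighbourhood of $0$ it is bounded uniformly in $\eps$. Moreover $\|\Delta u_\eps\|\le C$, as $\nabla\varphi$ vanishes near $0$. By Fatou's lemma, $\|u_\eps\|\to\infty$ as $\eps\to0$. Hence $u_\eps/\|u_\eps\|$ yields a singular sequence for $0$.

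Finally, suppose that $\dom\cL_1\subseteq H^s$ with $s>0$. By the closed graph theorem this inclusion is continuous. Then $\cL_1$ has compact resolvent, which contradicts $0\in\sigma_\ess(\cL_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} J. Behrndt, D. Krej\v{c}i\v{r}\'ik: \emph{An indefinite Laplacian on a rectangle.} J. Anal. Math. {\bf 134} (2018) 501--522.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, P. Ciarlet, Jr.: \emph{$T$-coercivity for scalar interface problems between dielectrics and metamaterials.} ESAIM Math. Model. Numer. Anal. {\bf 46} (2012) 1363--1387.

\bibitem{BDR} A.-S. Bonnet-Ben Dhia, M. Dauge, K. Ramdani: \emph{Analyse spectrale et singularit\'es d'un probl\`eme de transmission non coercif.} C. R. Acad. Sci. Paris S\'er. I Math. {\bf 328} (1999) 717--720.

\bibitem{CPP} C. Cacciapuoti, K. Pankrashkin, A. Posilicano: \emph{Self-adjoint indefinite Laplacians.} J. Anal. Math. {\bf 139} (2019) 155--177; arXiv:1611.00696.

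\bibitem{CdV} Y. Colin de Verdi\`ere: \emph{On the spectral theory of sign-changing Laplace operators.} Preprint arXiv:2502.03838.

\bibitem{CS} M. Costabel, E. Stephan: \emph{A direct boundary integral equation method for transmission problems.} J. Math. Anal. Appl. {\bf 106} (1985) 367--413.

\bibitem{Fr} K. O. Friedrichs: \emph{The identity of weak and strong extensions of differential operators.} Trans. Amer. Math. Soc. {\bf 55} (1944) 132--151.

\bibitem{LP} P. D. Lax, R. S. Phillips: \emph{Local boundary conditions for dissipative symmetric linear differential operators.} Comm. Pure Appl. Math. {\bf 13} (1960) 427--455.

\bibitem{LM} J.-L. Lions, E. Magenes: \emph{Non-homogeneous boundary value problems and applications. Vol.~I.} Springer, 1972.

\bibitem{MS} A. Moiola, E. A. Spence: \emph{Acoustic transmission problems: wavenumber-explicit bounds and resonance-free regions.} Math. Models Methods Appl. Sci. {\bf 29} (2019) 317--354.

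\bibitem{Ng} H.-M. Nguyen: \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients.} J. Math. Pures Appl. {\bf 106} (2016) 342--374.

\bibitem{Ola} P. Ola: \emph{Remarks on a transmission problem.} J. Math. Anal. Appl. {\bf 196} (1995) 639--658.

\bibitem{P19} K. Pankrashkin: \emph{On self-adjoint realizations of sign-indefinite Laplacians.} Rev. Roumaine Math. Pures Appl. {\bf 64} (2019); hal-01960406.

\bibitem{P26} K. Pankrashkin: \emph{A self-adjoint indefinite Laplacian with a large essential spectrum.} Preprint arXiv:2611.36111.

\bibitem{RS} M. Reed, B. Simon: \emph{Methods of modern mathematical physics. II. Fourier analysis, self-adjointness.} Academic Press, 1975.

\bibitem{Re} F. Rellich: \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral.} Math. Z. {\bf 46} (1940) 635--636.

\end{thebibliography}

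\end{document}
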